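\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\calS}{\mathcal{S}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\Nd}{N^{\downarrow}}
\newcommand{\N}{\mathbb{N}}
\let\leq\leqslant
\let\geq\geqslant

\title{Burling's construction, uncountable chromatic number, and almost bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of Erd\H{o}s, Hajnal, and Szemer\'edi from 1982, there are graphs of uncountable chromatic number in which every $n$-vertex subgraph can be made bipartite by deleting $O(n^{3/2})$ edges.
They asked whether the number of deletions needed must grow faster than linearly in every graph of chromatic number $\aleph_1$.
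We prove that it must, for every graph of uncountable chromatic number.
The result is best possible: a construction of Lambie-Hanson shows that no prescribed superlinear rate is forced.
We also lower the upper bound from $O(n^{3/2})$ to $O(n\log n)$ for graphs whose chromatic number exceeds any given cardinal.
Both the lower bound and the latter upper bound come from Burling's recursive construction of triangle-free graphs with large chromatic number.
\end{abstract}

\section{Burling expansions}

A \emph{graded graph} is a finite graph $F$ with a partition of $V(F)$ into non-empty stable sets $L_1,\dots,L_r$, called \emph{levels}, and a weight function $w:V(F)\to\N=\{0,1,2,\dots\}$.
We regard $L_1$ as the highest level.
For $0\leq k\leq r$, put
\[
A_k:=L_{k+1}\cup\dots\cup L_r
\qquad\text{and}\qquad
b_k:=\prod_{j=1}^{k}2|L_j|.
\]
Thus $A_0=V(F)$, $A_r=\emptyset$, and $b_0=1$.
For $x\in L_k$, let $\Nd(x)$ be the set of its \emph{lower neighbors}, that is, its neighbors in $A_k$.
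An \emph{embedding} of one graph in another is an injective homomorphism.

By induction on $k$, we define a graph $F_k$ with $A_k\subseteq V(F_k)$ and a list $\calS(F_k)$ of $b_k$ embeddings of $F$ in $F_k$.
The list may contain repetitions, which count as different entries.
Let $F_0:=F$, and let the identity be the only entry of $\calS(F_0)$.
For $1\leq k\leq r$, perform the following two steps.
\begin{enumerate}
\item Take $2|L_k|$ copies of $F_{k-1}$ that share the set $A_{k-1}$ and are otherwise disjoint. Let $\calS(F_k)$ be the concatenation of their lists.
\item For each entry $S$ of $\calS(F_k)$ and each $x\in L_k$, add $w(x)$ new vertices, each with neighborhood $S(\Nd(x))$. These are the \emph{twins of $x$ owned by $S$}.
\end{enumerate}
The resulting graph is $F_k$.
In later steps, twins are copied together with the entry that owns them.
We call $F_r$ the \emph{Burling expansion} of $F$.

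For a finite graph $H$, let $\tau(H)$ be the least number of edges whose deletion makes $H$ bipartite.
Equivalently, $\tau(H)$ is the least number of monochromatic edges in a $2$-coloring of the vertices of $H$.
(Our $2$-colorings need not be proper.)
Given a $2$-coloring $\phi$ of $F$, let $m_\phi(x)$ be the number of lower neighbors of $x$ that have color $\phi(x)$.

\begin{theorem}\label{thm:expansion}
Let $F$ be a graded graph with levels $L_1,\dots,L_r$ and total weight $W$, and let $M$ be a positive integer. Suppose that
\begin{enumerate}
\item[\textup{(a)}] $\sum_{x\in V(F)} w(x)m_\phi(x)\geq M$ for every $2$-coloring $\phi$ of $F$, and
\item[\textup{(b)}] $|\Nd(x)|\geq 2Mb_k$ for every $k$ and every $x\in L_k$ with $w(x)>0$.
\end{enumerate}
Then $\tau(F_r)\geq \frac{M}{W+1}\,|V(F_r)|$.
\end{theorem}

\begin{proof}
We first count vertices.
Let $n_k$ be the number of vertices of $F_k-A_k$ that are not twins.
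Then $n_0=0$ and $n_k=|L_k|+2|L_k|n_{k-1}$, so $n_k\leq b_k-1$ by induction.
In $F_r$, each of the $b_r$ entries owns $W$ twins, and each twin is owned by exactly one entry.
Hence $|V(F_r)|\leq (W+1)b_r$.
It is therefore enough to show that every $2$-coloring $\psi$ of $F_r$ has at least $Mb_r$ monochromatic edges.

Each vertex of $F_r$ that is not a twin is a copy of a unique vertex of $F$.
A vertex $x\in L_k$ is shared during the first $k$ steps of the construction, and in every later step it is copied together with the entries that use it.
So each copy of $x$ equals $S(x)$ for exactly $b_k$ entries $S$ of $\calS(F_r)$.

Now distribute the monochromatic edges among the entries.
A monochromatic edge incident with a twin pays $1$ to the owner of that twin.
For each entry $S$, each monochromatic edge $S(x)S(y)$ with $x\in L_k$ and $y\in\Nd(x)$ pays $1/b_k$ to $S$.
By the previous paragraph, no edge pays more than $1$ in total.
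We show that every entry $S$ receives at least $M$.

Let $\phi:=\psi\circ S$, which is a $2$-coloring of $F$.
First suppose that some $x\in L_k$ with $w(x)>0$ has $m_\phi(x)>|\Nd(x)|/2$.
Then the edges from $S(x)$ to $S(\Nd(x))$ pay $m_\phi(x)/b_k$ to $S$, and this is at least $M$ by~(b).

Next suppose that $m_\phi(x)\leq|\Nd(x)|/2$ whenever $w(x)>0$.
A twin of $x$ owned by $S$ is incident with either $m_\phi(x)$ or $|\Nd(x)|-m_\phi(x)$ monochromatic edges, according to its color.
Both numbers are at least $m_\phi(x)$.
Hence $S$ receives at least $\sum_x w(x)m_\phi(x)$, which is at least $M$ by~(a).
\end{proof}

The definition of $F_r$ is modeled on the construction of Burling~\cite{Bur65}, in the form given by Felsner, Joret, Micek, Trotter, and Wiechert~\cite{FJMTW18}.
There one carries a collection of special sets through the induction, takes many copies of the previous graph, and attaches a new vertex to each special set of each copy.
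Felsner et al.\ arrange these copies along a tree, with the special sets as bags of a tree-decomposition.
The entries of $\calS(F_k)$ play the role of the special sets, and the tree-like gluing is what will allow us to find $F_r$ inside an uncountable graph.

Burling's argument finds one special set on which a coloring behaves badly, whereas the proof above adds up the contributions of all of them.
Walczak~\cite{W15} used a weighted count of a similar kind to bound stable sets in Burling graphs.
Trees with edges from leaves to ancestors also appear in the work of Alon, Kostochka, Reiniger, West, and Zhu~\cite{AKRWZ16}.
For the place of Burling graphs in finite graph coloring, see~\cite{Pawlik14,Abrishami26}.

\section{Application to uncountable chromatic number}

For an infinite graph $G$, let
\[
h_G(n):=\max\{\tau(H): H \text{ is an $n$-vertex subgraph of } G\}.
\]
We work in ZFC. A graph is \emph{countably chromatic} if it has a proper coloring with countably many colors.

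Erd\H{o}s and Hajnal~\cite{EH66} proved that a graph of uncountable chromatic number contains every finite bipartite graph, but may avoid all odd cycles up to any given length.
It does contain all sufficiently long odd cycles, as shown by Erd\H{o}s, Hajnal, and Shelah~\cite{EHS74} and by Thomassen~\cite{T83}.
Erd\H{o}s, Hajnal, and Szemer\'edi~\cite{EHS82} studied how close to bipartite all of its finite subgraphs can be.
Such a graph $G$ has uncountably many disjoint odd cycles, hence infinitely many of the same length, and so $h_G(n)=\Omega(n)$.
In the other direction, they gave graphs of arbitrarily large infinite chromatic number with $h_G(n)=O(n^{3/2})$.

This left two questions, which make up Problem~111 in Bloom's collection of Erd\H{o}s problems~\cite{Bloom}.
The first is whether $h_G(n)/n\to\infty$ for every graph $G$ of chromatic number $\aleph_1$.
The second, a conjecture of Erd\H{o}s~\cite{E81}, is that the upper bound can be lowered to $O(n^{1+\varepsilon})$ for every $\varepsilon>0$; we return to it in Section~\ref{sec:transfinite}.
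We are not aware of an earlier superlinear lower bound that holds for all graphs of chromatic number $\aleph_1$.
Our main result answers the first question.

\begin{theorem}\label{thm:main}
If $G$ has uncountable chromatic number, then $h_G(n)/n\to\infty$ as $n\to\infty$.
\end{theorem}

We need two lemmas.
The first supplies weights satisfying condition~(a) of Theorem~\ref{thm:expansion}.
The last part of its proof borrows the well-ordering argument from the proofs by Stone~\cite{S48} and Rudin~\cite{R69} that metric spaces are paracompact.

\begin{lemma}\label{lem:weights}
Let $D$ be an oriented graph of uncountable chromatic number, and let $K$ be a positive integer.
Then there are a finite set $X\subseteq V(D)$ and weights $w:X\to\N$, with total weight $W>0$, such that every $2$-coloring $\phi$ of $X$ satisfies
\[
\sum_{x\in X}w(x)m_\phi(x)\geq KW.
\]
Here $m_\phi(x)$ is the number of out-neighbors of $x$ in $X$ that have color $\phi(x)$.
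\end{lemma}

\begin{proof}
Suppose not, and fix a non-empty finite set $X\subseteq V(D)$.
Every probability vector $w$ on $X$ satisfies $\min_\phi\sum_x w(x)m_\phi(x)\leq K$.
For rational $w$ this follows by clearing denominators, and for general $w$ by continuity.
By von Neumann's minimax theorem,
\[
\max_w\ \min_\phi\ \sum_{x\in X} w(x)m_\phi(x)
=\min_{\nu}\ \max_{x\in X}\ \sum_\phi \nu(\phi)m_\phi(x),
\]
where $\nu$ ranges over the probability distributions on $2$-colorings of $X$.
So there is a random $2$-coloring $\phi$ of $X$ such that $m_\phi(x)$ has expectation at most $K$ for every $x\in X$.
For an edge $e$ of $D[X]$, let $p_X(e)$ be the probability that $e$ is monochromatic.
For all other edges of $D$, let $p_X(e):=0$.

We claim that some function $p:E(D)\to[0,1]$ satisfies
\begin{enumerate}
\item $\sum_{e\in E(C)}p(e)\geq 1$ for every odd cycle $C$ of the underlying graph of $D$, and \label{p:odd}
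\item $\sum_{e\in E'}p(e)\leq K$ for every finite set $E'$ of edges with a common tail. \label{p:out}
\end{enumerate}
Each of these inequalities defines a closed subset of the compact space $[0,1]^{E(D)}$.
Any finitely many of them are satisfied by $p_X$, provided $X$ contains all the vertices involved, because an odd cycle always has a monochromatic edge.
The claim follows by compactness.

Regard $p(e)$ as the length of $e$, and let walks ignore the orientation.
A closed walk with an odd number of edges contains an odd cycle, so it has length at least $1$ by property~\ref{p:odd}.
Fix a well-ordering of $V(D)$.
For each vertex $x$, let $c(x)$ be the first vertex that is joined to $x$ by a walk of length less than $1/3$, where the trivial walk is allowed.
Choose such a walk $Q_x$, and let $\pi(x)$ be the parity of its number of edges.
Also choose a positive integer $j(x)$ such that $Q_x$ has length less than $1/3-1/j(x)$.
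The pairs $(\pi(x),j(x))$ partition $V(D)$ into countably many classes.

Let $x$ and $y$ be adjacent vertices of the class $(\pi,j)$, and suppose that $p(xy)\leq 1/j$.
Extending $Q_x$ by the edge $xy$ gives a walk from $c(x)$ to $y$ of length less than $1/3$, so $c(y)\leq c(x)$.
By symmetry, $c(x)=c(y)$.
Then $Q_x$, $xy$, and $Q_y$ form a closed walk with an odd number of edges and length less than $2/3$, which is impossible.

Hence every edge inside the class $(\pi,j)$ has length more than $1/j$.
By property~\ref{p:out}, the class induces a subgraph with out-degrees at most $Kj$.
Its finite subgraphs are $2Kj$-degenerate and thus $(2Kj+1)$-colorable.
By the de Bruijn--Erd\H{o}s compactness theorem, the whole class is $(2Kj+1)$-colorable.
Therefore $D$ is countably chromatic, a contradiction.
\end{proof}

The second lemma lets us copy finite configurations.
It is a standard closure argument of the kind used in~\cite{EH66,HK84}.
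Let $A$ be a finite subset of $V(G)$, and let $J$ be a finite graph with $A\subsetneq V(J)$.
An embedding of $J$ in $G$ is \emph{over $A$} if it is the identity on $A$, and its \emph{new part} is the image of $V(J)\setminus A$.

\begin{lemma}\label{lem:chain}
Let $G$ be a graph of uncountable cardinality $\lambda$.
Then $V(G)$ is the union of a non-decreasing sequence of sets $(V_\alpha)_{\alpha<\lambda}$ such that
\begin{enumerate}
\item $V_0$ is countable and $|V_\alpha|<\lambda$ for every $\alpha$;
\item $V_\alpha=\bigcup_{\beta<\alpha}V_\beta$ for every limit ordinal $\alpha$, and
\item if $A\subseteq V_\alpha$ and $J$ has an embedding over $A$ whose new part avoids $V_\alpha$, then $J$ has infinitely many such embeddings with pairwise disjoint new parts. \label{c:copy}
\end{enumerate}
\end{lemma}

\begin{proof}
For each finite set $A$, there are countably many graphs $J$ up to isomorphisms that fix $A$ pointwise.
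For each of them, fix a maximal family $\calM(A,J)$ of pairwise disjoint new parts of embeddings of $J$ over $A$.
If this family is infinite, partition it into countably infinite subfamilies, called \emph{groups}.
Call a set $C\subseteq V(G)$ \emph{closed} if the following holds for every finite $A\subseteq C$ and every $J$:
\begin{itemize}
\item if $\calM(A,J)$ is finite, then all its members are contained in $C$;
\item if $\calM(A,J)$ is infinite, then the union of each of its groups is contained in $C$ or disjoint from $C$.
\end{itemize}
Under these rules, a finite set of vertices directly forces only countably many further vertices into $C$.
Hence each set $Y$ has a smallest closed superset, of size at most $|Y|+\aleph_0$, and the union of a non-empty chain of closed sets is closed.
Enumerate $V(G)$ as $(v_\beta)_{\beta<\lambda}$, and let $V_\alpha$ be the smallest closed superset of $\{v_\beta:\beta<\alpha\}$.
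The first two properties follow.

For property~\ref{c:copy}, let $B$ be a new part that avoids $V_\alpha$.
By maximality, $B$ meets some member of $\calM(A,J)$, and that member is not contained in $V_\alpha$.
Since $V_\alpha$ is closed, $\calM(A,J)$ is infinite and the whole group of that member avoids $V_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replace $G$ by a subgraph of least cardinality among those with uncountable chromatic number.
This does not increase $h_G$.
Let $\lambda:=|V(G)|$, and take the sets $V_\alpha$ from Lemma~\ref{lem:chain}.
Each vertex outside $V_0$ lies in $V_{\alpha+1}\setminus V_\alpha$ for a unique $\alpha$, which we call its \emph{height}.
Let $G'$ be the graph on $V(G)\setminus V_0$ formed by the edges of $G$ whose ends have different heights.
Orient each edge of $G'$ towards its lower end.

The vertices of any one height induce a countably chromatic subgraph of $G$, by the choice of $\lambda$.
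Color each of these subgraphs properly with colors from $\N$.
If $G'$ had a proper countable coloring, then pairs of colors would give one for $G-V_0$, and hence $G$ would have one as well.
So $\chi(G')$ is uncountable.

Let $U$ be the set of vertices with infinitely many out-neighbors in $G'$.
The graph $G'-U$ can be colored greedily with colors from $\N$, in order of increasing height.
Hence $D:=G'[U]$ has uncountable chromatic number.
Fix a positive integer $K$, apply Lemma~\ref{lem:weights} to $D$ to obtain $X$, $w$, and $W$, and put $M:=KW$.

Next we enlarge $X$ to a graded graph.
For a finite set $Y\subseteq V(G')$, its \emph{levels} are its non-empty classes of equal height.
Let $b(Y,\alpha)$ be the product of $2|L|$ over the levels $L$ of $Y$ of height at least $\alpha$.
Start with $Y:=X$, and go through the heights that occur in $X$ in decreasing order.
At height $\alpha$, add $2M\,b(Y,\alpha)$ out-neighbors of $x$ to $Y$, for each $x\in X$ of height $\alpha$.
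This is possible because $X\subseteq U$.
All vertices added at this step or later have height less than $\alpha$, so $b(Y,\alpha)$ does not change from this step on.

For the final set $Y$, let $F:=G'[Y]$, with levels $L_1,\dots,L_r$ of heights $\alpha_1>\dots>\alpha_r$.
Extend $w$ by zero on $Y\setminus X$.
Condition~(a) of Theorem~\ref{thm:expansion} holds by the choice of $X$ and $w$, and condition~(b) holds by the construction of $Y$.
Since $W\geq 1$, we obtain
\begin{equation}\label{eq:ratio}
\tau(F_r)\geq\frac{KW}{W+1}\,|V(F_r)|\geq\frac K2\,|V(F_r)|.
\end{equation}

It remains to find $F_r$ in $G$.
Note that $A_k\subseteq V_{\alpha_k}$ and $L_k\cap V_{\alpha_k}=\emptyset$ for $1\leq k\leq r$.
We prove by induction on $k\geq 1$ that $F_k$ has an embedding over $A_k$ whose new part avoids $V_{\alpha_k}$.

First we embed the union of the $2|L_k|$ copies of $F_{k-1}$.
If $k=1$, this union is $F$, and we use the identity.
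If $k\geq 2$, then the induction hypothesis and property~\ref{c:copy} of Lemma~\ref{lem:chain} give $2|L_k|$ embeddings of $F_{k-1}$ over $A_{k-1}$ whose new parts are pairwise disjoint and avoid $V_{\alpha_{k-1}}$.
Together they embed the union.
We have $A_{k-1}=A_k\cup L_k$, and $V_{\alpha_k}\subseteq V_{\alpha_{k-1}}$ when $k\geq 2$.
So in both cases all vertices outside $A_k$ are mapped outside $V_{\alpha_k}$.

Now we embed the new twins.
Each $x\in L_k$ lies outside $V_{\alpha_k}$ and is adjacent to every vertex of $\Nd(x)\subseteq V_{\alpha_k}$.
Apply property~\ref{c:copy} of Lemma~\ref{lem:chain} to the star with center $x$ and leaf set $\Nd(x)$.
It shows that infinitely many vertices outside $V_{\alpha_k}$ are adjacent to all of $\Nd(x)$.
Map the twins of $x$ to distinct such vertices that have not been used yet.
This completes the induction.

Since $A_r=\emptyset$, one more application of the same property shows that $G$ contains infinitely many disjoint copies of $F_r$.
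Hence $h_G(n)\geq\lfloor n/|V(F_r)|\rfloor\,\tau(F_r)$, and~\eqref{eq:ratio} gives $\liminf_{n\to\infty}h_G(n)/n\geq K/2$.
As $K$ was arbitrary, the theorem follows.
\end{proof}

\section{Transfinite Burling graphs}\label{sec:transfinite}

For an infinite cardinal $\kappa$, we build a graph $B_\kappa$ in stages indexed by the ordinals below $\kappa^+$.
Each vertex $v$ comes with a sequence $S(v)$ of vertices from earlier stages.
A \emph{stack} is a sequence $(u_i)_{i<\gamma}$ of vertices, with $\gamma<\kappa^+$, such that $S(u_i)=(u_j)_{j<i}$ for every $i<\gamma$.
In particular, the empty sequence is a stack.
At each stage, consider every stack made of vertices from earlier stages, and every way of writing it as a concatenation $SX$.
Create a new vertex $v=v_{S,X}$ with $S(v):=S$, and join it to all terms of $X$.

This is Burling's rule, with stacks as the special sets: if $SX$ is a stack, then so is $S$ followed by $v_{S,X}$.
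The description is also close to the tree model of Pournajafi and Trotignon~\cite{PT23}.
Since $\kappa^+$ is regular, the union of a chain of at most $\kappa$ stacks is a stack, and every stack is considered at some stage.

\begin{theorem}\label{thm:nlogn}
For every infinite cardinal $\kappa$, the graph $B_\kappa$ has chromatic number $\kappa^+$, and $h_{B_\kappa}(n)\leq 4n\log_2(2n)$ for every $n\geq 1$.
\end{theorem}

\begin{proof}
The vertices created at any one stage form a stable set, so $\chi(B_\kappa)\leq\kappa^+$.
Suppose that there is a proper coloring with $\kappa$ colors.
For a stack $S$, let $C(S)$ be the set of colors of the vertices $v$ such that $S$ is an initial segment of $S(v)$, possibly equal to it.
Extending $S$ can only shrink $C(S)$.

Start with the empty stack and go through the colors, taking unions at limit steps.
At color $i$, extend the current stack to a stack $S'$ with $i\notin C(S')$ if this is possible.
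The final stack $S$ satisfies $C(S')=C(S)$ for every stack $S'$ that extends it.

Now start from $S$ and go through the colors in $C(S)$, again taking unions at limit steps.
At color $i$, choose a vertex $v$ of color $i$ such that $S(v)$ extends the current stack, and continue with $S(v)$ followed by $v$.
We obtain a stack $SX$ such that every color of $C(S)$ appears on $X$.
The vertex $v_{S,X}$ has a color in $C(S)$ and is adjacent to all of $X$, a contradiction.

Next, let $H$ be an induced subgraph of $B_\kappa$ with $n$ vertices, and orient each edge towards its earlier end.
Call $u$ an \emph{ancestor} of $v$ if $u$ is a term of $S(v)$.
This is a strict partial order in which the ancestors of each vertex form a chain, so it makes $V(H)$ a rooted forest.
Distinct vertices of $H$ are \emph{siblings} if they have the same ancestors in $H$.

Suppose that $u=v_{S,X}$ has an out-neighbor in $H$, and let $u'$ be the first term of $X$ that lies in $H$.
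Then $u'$ is a sibling of $u$, and all out-neighbors of $u$ in $H$ lie on a chain in the subtree rooted at $u'$.
For each such $u$, put a token on the last term of $X$ that lies in $H$.
Also put one token on every vertex of $H$, so that there are at most $2n$ tokens in total.
Let $\mu(u)$ be the number of tokens in the subtree rooted at $u$.
Then the in-degree of $u$ in $H$ is at most $\mu(u)$, and its out-degree is either zero or at most $\mu(u')$.

We now use the heavy--light count of Sleator and Tarjan~\cite{ST83}.
In each class of vertices with the same ancestors, call one vertex with the largest value of $\mu$ \emph{heavy}, and call the others \emph{light}.
The number of tokens at least doubles when we pass from the subtree of a light vertex to that of its parent, or to the whole forest if it is a root.
Hence each token lies in at most $\log_2(2n)$ subtrees with a light root, and
\[
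\sum_{u\text{ light}}\mu(u)\leq 2n\log_2(2n).
\]
Delete all edges that enter a light vertex or leave a heavy vertex.
The number of edges of the first kind is at most the sum above.
The same holds for the second kind, since distinct heavy vertices $u$ have distinct light siblings $u'$.
Every remaining edge goes from a light vertex to a heavy one, so the remaining graph is bipartite.
\end{proof}

Theorem~\ref{thm:nlogn} gives the bound $O(n^{1+\varepsilon})$ conjectured by Erd\H{o}s, for arbitrarily large chromatic numbers.
For chromatic number $\aleph_1$, more can be read off from earlier work.
Following a consistency result of Komj\'ath and Shelah~\cite{KS05}, Lambie-Hanson~\cite{LH20} constructed graphs of chromatic number $\aleph_1$ whose finite subgraphs have arbitrarily slowly growing chromatic number.
His construction also shows that Theorem~\ref{thm:main} is best possible.
We include a short version for completeness.
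The use of Specker graphs~\cite{EH66} on consecutive blocks of coordinates is his; we only replace his club-guessing argument by a direct diagonalization.

\begin{theorem}[essentially \cite{LH20}]\label{thm:slow}
For every function $f:\N\to\N$ tending to infinity, there is a graph $G$ of chromatic number $\aleph_1$ with $h_G(n)\leq f(n)\,n$ for every $n$.
\end{theorem}

\begin{proof}
For $j\in\N$, choose $s_j\geq 1$ such that $f(n)>j$ for all $n>s_j$.
Partition $\N$ into consecutive intervals $I_0,I_1,\dots$ with $|I_j|=2s_j(s_j+1)+1$.
A \emph{label} is a strictly increasing sequence $a=(a_i)_{i\in\N}$ of countable ordinals.
For labels $a$ and $b$, write $a\to_j b$ if each of the inequalities
\[
a_{i+s_j}<b_i\qquad\text{and}\qquad b_i<a_{i+s_j+1}
\]
holds whenever both of its indices lie in $I_j$.
Write $a\Rightarrow_k b$ if $a\to_j b$ for all $j\leq k$.

The underlying graph of the relation $\to_j$ has no odd closed walk with at most $s:=s_j$ edges.
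Indeed, traverse such a walk so that it has $p$ forward steps and $q$ backward steps, with $p>q$.
Start at the middle index $i$ of $I_j$.
Lower the index by $s$ at each forward step, and raise it by $s+1$ at each backward step.
The index stays in $I_j$, and the entry of the current label at the current index increases at every step.
We return to the first label at index $i-ps+q(s+1)\leq i-s+q<i$, which is impossible because labels are increasing.

Build $G$ in $\omega_1$ stages.
At each stage, consider every label $a$, every set $Z\subseteq\N$, and every family $(x_k)_{k\in Z}$ of distinct earlier vertices such that the label $b$ of $x_k$ satisfies $a\Rightarrow_k b$.
Create a vertex with label $a$, and join it to each $x_k$ by an edge of \emph{index} $k$.
Each stage is a stable set, so $\chi(G)\leq\aleph_1$.

Given an $n$-vertex subgraph, put $j:=f(n)$, so that $n\leq s_j$.
Delete the edges of index less than $j$, of which there are at most $jn$.
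The labels at the ends of each remaining edge are related by $\to_j$, so no odd cycle remains.
Thus $h_G(n)\leq f(n)\,n$.

Suppose now that $G$ has a proper coloring with colors from $\N$.
Let $Y_k$ be the set of labels $a$ such that some vertex of color $k$ has label $a$, but no vertex of color $k$ has a label $b$ with $a\Rightarrow_k b$.
Every label $a$ lies in some $Y_k$.
To see this, let $Z$ be the set of all $k$ for which some vertex $x_k$ of color $k$ has a label $b$ with $a\Rightarrow_k b$.
Since $\omega_1$ is regular, there is a vertex with label $a$ adjacent to all these $x_k$.
Its color $k$ is not in $Z$, and so $a\in Y_k$.

Let $t_k:=|I_0\cup\dots\cup I_k|$.
Call a sequence of length $t_k$ \emph{$k$-large} if it is an initial segment of a member of $Y_k$.
Call a shorter sequence \emph{$k$-large} if uncountably many of its one-term extensions are $k$-large.

If the empty sequence were $k$-large, we could choose the first $t_k$ entries of two labels $a,b\in Y_k$ one at a time, in any prescribed interleaving, each entry larger than all those chosen before.
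Treat the intervals $I_0,\dots,I_k$ in turn.
In $I_j$, with its indices renamed $0,\dots,m$ and with $s:=s_j$, use the interleaving
\[
a_0<\dots<a_s<b_0<a_{s+1}<b_1<\dots<a_m<b_{m-s}<\dots<b_m.
\]
Then $a\Rightarrow_k b$, contrary to the definition of $Y_k$.
So the empty sequence is not $k$-large for any $k$.

If a finite sequence is not $k$-large for any $k$, then only countably many of its one-term extensions are $k$-large for some $k$.
We can therefore choose a label, entry by entry, none of whose initial segments is $k$-large for any $k$.
This label lies in no $Y_k$, a contradiction.
\end{proof}

We end with a question that our method does not answer.
The proof of Theorem~\ref{thm:expansion} depends on having only two colors: a vertex and its twin that both differ from most of their common neighbors must agree with each other.

\begin{problem}
Let $c\geq 3$ and $K\geq 1$.
Does every graph of uncountable chromatic number have a finite subgraph $H$ that cannot be made $c$-colorable by deleting at most $K|V(H)|$ edges?
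\end{problem}

We also do not know whether the factor $\log_2(2n)$ in Theorem~\ref{thm:nlogn} can be replaced by an arbitrarily slowly growing function, for suitable graphs of chromatic number greater than $\aleph_1$.

\end{document}
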